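# Ideal fillings in all Lie types, real estimates, and Judd's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lüdenbach proved that the valuations of the Lusztig coordinates of a positive Toeplitz matrix over generalised Puiseux series form an ideal filling. We extend this to every semisimple group, parabolic type and reduced word, and we also classify the leading coefficients. We then prove uniform two-sided estimates over the real numbers, with explicit constants for $SL_n$. Finally we prove, in all Lie types, Judd's conjecture that the tropical critical point of the superpotential is the valuation of a product of anticanonical sections.

## 1. Introduction

### Notation

Let $G$ be a simply connected semisimple group, split over $\mathbb Q$. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$, and simple root subgroups $x_i(t)=\exp(te_i)$, $y_i(t)=\exp(tf_i)$ for $i\in I$. Put $f=\sum_i f_i$. For $G=SL_n$, an element $u\in U^-$ is Toeplitz exactly when $\mathrm{Ad}(u)f=f$.

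Let $R$ be the root system. For $J\subseteq I$, let $R_J$, $W_J$, $G_J$, $U_J^-$, $f_J$ be the corresponding objects for the subdiagram $J$. Let $w_J$ be the longest element of $W_J$, and put $v_J=w_Jw_0$.

A reduced word $\mathbf i=(i_1,\dots,i_m)$ for $w$ has roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Put
$$y_{\mathbf i}(t)=y_{i_1}(t_1)\cdots y_{i_m}(t_m),$$
and write $t_{\beta_k}=t_k$ for these *Lusztig coordinates*. If $w=v_P$ with $P\subseteq I$, the roots are the elements of $R^+\setminus R_P$.

Let $\mathbb K$ be the field of series $\sum a_\nu\varepsilon^\nu$ with complex coefficients and real exponents, finitely many below any bound. Let $\mathbb K_{>0}$ be the set of series with positive leading coefficient. For $S=\mathbb R_{>0}$ or $\mathbb K_{>0}$, the set $U_w(S)=y_{\mathbf i}(S^m)$ does not depend on $\mathbf i$. Define
$$X_P(S)=\{u\in U_{v_P}(S):\mathrm{Ad}(u)f=f\}.$$
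For $P\subseteq J$, write $X^J_P(S)$ for the same set formed in $G_J$. Let $\delta_a$ be the automorphism of $G$ with $y_i(t)\mapsto y_i(at)$ and $x_i(t)\mapsto x_i(t/a)$.

An **ideal filling** of $R^+\setminus R_P$ is a family of real numbers with
$$\mu_\beta=\max\{\mu_{\alpha_i}: i\in\operatorname{supp}\beta\setminus P\}.$$
Equivalently, it is a chain $I=J_0\supsetneq\dots\supsetneq J_r=P$ with numbers $\mu_1>\dots>\mu_r$, where $\mu_\beta=\mu_s$ on $R^+_{J_{s-1}}\setminus R_{J_s}$. The nonnegative ideal fillings in type A are those of Judd and Lüdenbach.

### Previous results

Judd [J] introduced ideal fillings to describe the tropical critical point of the superpotential of $SL_n/B$. The main theorem of Lüdenbach [Lü, §10.3] concerns type A. It says that, for every $P$ and every reduced word, the numbers $\operatorname{val}(1/t_\beta)$ of a point of $X_P(\mathbb K_{>0})$ form an ideal filling, and that every ideal filling occurs. Rietsch [R25] built on this to tropicalise her parametrisation of totally positive Toeplitz matrices, identifying it with Lusztig's weight map.

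In general type, Lam and Rietsch [LR] parametrised $X_P(\mathbb R_{>0})$ by minors. Abe, Gui and Zeng [AGZ] determined the topology of the totally nonnegative Peterson variety. Judd and Rietsch [JR] gave a recursive construction of the tropical critical point of any complete positive Laurent polynomial. To my knowledge, no closed description of the valuations was known outside type A.

### New results

Throughout, $P\subsetneq I$.

**Theorem A.** *For each $u\in X_P(\mathbb K_{>0})$ there are a unique ideal filling $\mu$, with chain $J_\bullet$, and unique real points $g_s\in X^{J_{s-1}}_{J_s}(\mathbb R_{>0})$, such that the following hold for every reduced word for $v_P$.*

(a) $\operatorname{val}(1/t_\beta)=\mu_\beta$ *for all* $\beta$.

(b) *The Lusztig coordinates of $u$ have the same leading terms as those of*
$$u^\circ=\delta_{\varepsilon^{-\mu_r}}(g_r)\cdots\delta_{\varepsilon^{-\mu_1}}(g_1).$$

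*Conversely, every datum $(\mu,g_1,\dots,g_r)$ arises from some $u$ with real coefficients.*

For $i\notin P$, let $\tau_i(u)$ be the first coordinate of $u$ in a reduced word beginning with $i$. By (3) below, it does not depend on the choice of that word.

**Theorem B.** *There is a constant $C=C(G)$ such that, for all $P$, all $u\in X_P(\mathbb R_{>0})$, all reduced words and all $\beta$,*
$$C^{-1}\max_{i\in\operatorname{supp}\beta\setminus P}\tau_i\ \le\ t_\beta\ \le\ C\max_{i\in\operatorname{supp}\beta\setminus P}\tau_i .$$

The proof gives no value for $C$. For $SL_n$ we obtain explicit constants in Lüdenbach's ideal coordinates. These use the word $\mathbf i_0=(1,\dots,n-1,\,1,\dots,n-2,\dots,1)$, with the letters whose roots lie in $R_P$ deleted.

**Theorem C.** *For $G=SL_n$, this word, and all $u\in X_P(\mathbb R_{>0})$,*
$$\max_{l\in\operatorname{supp}\beta\setminus P}\tau_l\ \le\ t_\beta\ \le\ \max_{l\in\operatorname{supp}\beta\setminus P}l(n-l)\,\tau_l .$$
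*For every $n$, each inequality is attained.*

**Theorem D.** *Judd's conjecture [J, §1] on tropical critical points and anticanonical sections holds for every reduced word, and in every Lie type.*

Section 6 gives the precise statement. The classification of leading terms in Theorem A, and Theorems C and D, are to my knowledge new even for $SL_n$.

The proofs in [J, Lü] use Givental's quiver, which is special to type A. Here we rescale $u$, reduce the flag $uB$ inside the Peterson variety, and repeat in a smaller Levi subgroup.

## 2. Standard facts

Put $\dot s_i=x_i(-1)y_i(1)x_i(-1)$, and define $\dot w$ using a reduced word. Let $\omega$ be dominant, with highest weight vector $\eta_\omega$. Write $\Delta_{w\omega}(g)$ for the coefficient of $\dot w\eta_\omega$ in $g\eta_\omega$. Put $D_i=\Delta_{-\omega_i}$, where $\omega_i$ is a fundamental weight.

**(F1)** [Lu, §2; BZ97] For reduced $\mathbf i$, the map $y_{\mathbf i}$ is injective on tuples of nonzero parameters. Changes of reduced word are subtraction-free. Any product of elements $y_i(t)$ with $t>0$ lies in $U_z(\mathbb R_{>0})$, where $z$ is the Bruhat-largest product of a subword of its letters.

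**(F2)** [BZ01, Theorem 5.8] The polynomial $\Delta_{w\omega}(y_{\mathbf i}(t))$ has nonnegative coefficients for every $w$ and $\mathbf i$.

**(F3)** [LR, §7] The minors $(D_i)_{i\in I}$ give a homeomorphism from the totally nonnegative part of the centraliser of $f$ in $U^-$ onto $\mathbb R_{\ge0}^I$.

Lam and Rietsch use the stabiliser of $F=\sum e_i^*\in\mathfrak g^*$. The Killing form identifies $F$ with a positive combination of the $f_i$. So the two stabilisers are conjugate by a positive real torus element. This conjugation only multiplies coordinates and minors by positive real constants.

The identity $y_i(t)=x_i(1/t)\,\alpha_i^\vee(1/t)\,\dot s_i\,x_i(1/t)$ gives, for a reduced word $\mathbf i$ for $w$,
$$y_{\mathbf i}(t)\in U\prod_k\beta_k^\vee(t_k^{-1})\,\dot w\,U,\qquad \Delta_{w\omega}(y_{\mathbf i}(t))=\prod_k t_k^{-\langle w\omega,\beta_k^\vee\rangle}.\tag{1}$$
In particular, for $w=v_P$ and $i\notin P$,
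$$D_i(y_{\mathbf i}(t))=\prod_\beta t_\beta^{\langle\omega_i,\beta^\vee\rangle}.\tag{2}$$
For $i\in P$, the minor $D_i$ vanishes on $B\dot v_PB$.

Using a word beginning with $i$, formula (2) gives $D_i(y_i(s)u)=(1+s/\tau_i)D_i(u)$. Also $D_i(y_j(s)u)=D_i(u)$ for $j\ne i$. Hence
$$\frac1{\tau_i(u)}=\frac{d}{ds}\log D_i(e^{sf}u)\Big|_{s=0}.\tag{3}$$

Let $\mathcal O\subset\mathbb K$ be the valuation ring and $\mathfrak m$ its maximal ideal. A bar denotes reduction modulo $\mathfrak m$, and $a\sim b$ means $a/b\in1+\mathfrak m$. Subtraction-free maps preserve $\sim$ on $\mathbb K_{>0}$.

The field $\mathbb K$ is algebraically closed [M], so its subfield $\mathbb K_{\mathbb R}$ of real series is real closed. By Tarski's transfer principle, first-order statements over $\mathbb R$ remain true over $\mathbb K_{\mathbb R}$.

## 3. Four lemmas

Let $\mathcal H=\mathfrak b\oplus\bigoplus_i\mathfrak g_{-\alpha_i}$. This subspace is $B$-stable. The first lemma is part of Peterson's theory (see [LR, §6]), and we include its proof.

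**Lemma 1.**

(a) *If $u\in B\dot wB$ centralises $f$, then $w=v_J$ for some $J$.*

(b) *If $g\in U_J^-$ and $\mathrm{Ad}(g\dot v_J)^{-1}f\in\mathcal H$, then $g$ centralises $f_J$.*

*Proof.* (a) Write $u=b\dot wb'$. Then $\mathrm{Ad}(\dot w^{-1}b^{-1})f\in\mathcal H$, and $\mathrm{Ad}(b^{-1})f$ has a nonzero component in every $\mathfrak g_{-\alpha_i}$. So $z=w_0w^{-1}$ sends each simple root to a positive root or to a negative simple root.

Let $J=\{j:z\alpha_j<0\}$. For $j\in J$, the roots $zw_J\alpha_j$ are simple. Let $E$ be their span. For $i\notin J$ we have $zw_J\alpha_i\equiv z\alpha_i \pmod E$, and $z\alpha_i$ is a positive root outside $E$. So $zw_J\alpha_i>0$ as well. Hence $z=w_J$ and $w=v_J$.

(b) The component of $\mathrm{Ad}(g^{-1})f$ in $\mathfrak g_J$ is $\mathrm{Ad}(g^{-1})f_J$. It equals $f_J$ plus terms in $\mathfrak g_{-\beta}$ with $\beta\in R_J^+$ not simple. For such $\beta$, the root $v_J^{-1}\beta=w_0w_J\beta$ is positive and not simple. The hypothesis therefore forces these terms to vanish. ∎

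**Splitting a word.** Let $\mathbf i$ be a reduced word for $v_P$, and let $J\supseteq P$. Call a position $k$ *inner* if $\beta_k\in R_J$, and *outer* otherwise. Write $s_{i_1}\cdots s_{i_k}=a_kb_k$, with $a_k\in W_J$ and $b_k$ shortest in $W_Jb_k$. Put
$$\gamma_k=b_{k-1}\alpha_{i_k}=a_{k-1}^{-1}\beta_k.$$

Deodhar's lemma [GP, Lemma 2.1.2] says that $b_{k-1}s_{i_k}$ is either shortest in its coset or equal to $s_jb_{k-1}$ for some $j\in J$. Thus:

- If $k$ is inner, then $\gamma_k=\alpha_{j_k}$ for some $j_k\in J$, and $a_k=a_{k-1}s_{j_k}$, $b_k=b_{k-1}$.
- If $k$ is outer, then $\gamma_k\in R^+\setminus R_J$, and $a_k=a_{k-1}$, $b_k=b_{k-1}s_{i_k}$.

So $\mathbf i_J=(j_k)_{k\text{ inner}}$ is a reduced word for $w_Pw_J$, whose roots are the inner $\beta_k$. The outer letters form a reduced word for $v_J$, whose roots are the outer $\gamma_k$.

**Lemma 2.** *Let $\mathbf i$ be a reduced word for $v_P$. Suppose $t\in\mathbb R_{\ge0}^m$ and $y_{\mathbf i}(t)\in B\dot v_JB$. Then $P\subseteq J$, and $t_k>0$ exactly when $k$ is outer.*

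*Proof.* By (F1), $y_{\mathbf i}(t)\in U_{v_J}(\mathbb R_{>0})$, and $v_J$ is the largest product of a subword of the letters with $t_k>0$. So $v_J\le v_P$, which gives $P\subseteq J$.

For $i\notin J$, formula (2) for $v_J$ shows that $D_i(y_{\mathbf i}(t))\ne0$. Formula (2) for $v_P$, which is a polynomial identity, then shows that $t_k>0$ whenever $i\in\operatorname{supp}\beta_k$. This covers all outer positions.

Suppose $t_k>0$ for an inner $k$. The outer letters together with letter $k$ have product $s_{j_k}v_J>v_J$, a contradiction. ∎

Let $N_J\subset U$ be the subgroup with roots $R^+\setminus R_J$. It is normalised by $G_J$.

**Lemma 3.** *Let $t\in\mathbb K_{>0}^m$, with $\operatorname{val}t_k=0$ for outer $k$ and $\operatorname{val}t_k>0$ for inner $k$. Then*
$$y_{\mathbf i}(t)\in N_J(\mathcal O)\;y_{\mathbf i_J}(t')\;\dot v_J\,B(\mathcal O),\qquad t'_k\sim t_k\prod_{l<k,\ l\text{ outer}}t_l^{\langle\alpha_{j_k},\gamma_l^\vee\rangle}.$$
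*In particular, $t'_k\in\mathbb K_{>0}$ and $\operatorname{val}t'_k=\operatorname{val}t_k$ for inner $k$.*

*Proof.* We show by induction that
$$y_{i_1}(t_1)\cdots y_{i_k}(t_k)=n_k\,u'_k\,\dot b_k\,\pi_k,$$
where $n_k\in N_J(\mathcal O)$, $\pi_k\in B(\mathcal O)$, and $u'_k$ is the product of the $y_{j_l}(t'_l)$ over inner $l\le k$.

Put $i=i_k$. Write $\pi_{k-1}=x_i(e)hz$ with $e\in\mathcal O$, $h\in T(\mathcal O)$ and $z\in N_{\{i\}}(\mathcal O)$. Then
$$\pi_{k-1}y_i(t_k)\in x_i(e)\,y_i(\tilde t)\,B(\mathcal O),\qquad \tilde t=\alpha_i(h)^{-1}t_k .$$

If $k$ is outer, then $\tilde t$ is a unit and
$$x_i(e)\,y_i(\tilde t)\in x_i\big(e+\alpha_i(h)/t_k\big)\,\dot s_i\,B(\mathcal O).\tag{4}$$
Conjugation by $\dot b_{k-1}$ carries $x_i(\mathcal O)$ into $N_J(\mathcal O)$, which $u'_{k-1}$ normalises. This completes the outer step.

If $k$ is inner, then $\tilde t\in\mathfrak m$ and $x_i(e)y_i(\tilde t)\in y_i(t'_k)B(\mathcal O)$, where $t'_k=\tilde t/(1+e\tilde t)$. Since $b_{k-1}\alpha_i=\alpha_{j_k}$, we have $\dot b_{k-1}y_i(t'_k)=y_{j_k}(t'_k)\dot b_{k-1}$ by [S, 9.3.5]. This completes the inner step, with $t'_k\sim\alpha_i(h)^{-1}t_k$.

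It remains to compute $\alpha_i(\bar h)$. Reduce the identity for $k-1$ modulo $\mathfrak m$. On the left, only the outer factors survive. The right side lies in $U\dot b_{k-1}\bar hU$. By (1),
$$\dot b_{k-1}\bar h\,\dot b_{k-1}^{-1}=\prod_{l<k,\ l\text{ outer}}\gamma_l^\vee(\bar t_l^{-1}).$$
Evaluating $\alpha_{j_k}$ on both sides gives the formula for $t'_k$. ∎

Put $\lambda_J=\sum_{\beta\in R^+\setminus R_J}\beta^\vee$. The pairing $\langle\alpha_i,\lambda_J\rangle$ is zero for $i\in J$ and at least $2$ otherwise. The *weight* of an ideal filling is
$$\Lambda(\mu)=\sum_\beta\mu_\beta\beta^\vee=\sum_{s=1}^rc_s\lambda_{J_s},\qquad c_s=\mu_s-\mu_{s+1},\quad\mu_{r+1}=0.\tag{5}$$

**Lemma 4.** *The map $\Lambda$ is a bijection from ideal fillings of $R^+\setminus R_P$ onto the real coweights annihilated by all $\alpha_i$ with $i\in P$. A filling is nonnegative exactly when its weight is dominant.*

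*Proof.* In (5) we have $c_s>0$ for $s<r$. So $\Lambda(\mu)=\lambda$ forces
$$c_r=\min_{i\notin P}\frac{\langle\alpha_i,\lambda\rangle}{\langle\alpha_i,\lambda_P\rangle},$$
and forces $J_{r-1}\setminus P$ to be the set of minimisers. Repeat with $\lambda-c_r\lambda_P$ and $J_{r-1}$ in place of $\lambda$ and $P$. This proves uniqueness.

Applied to any $\lambda$, the same procedure gives positive coefficients after the first step, and it stops at $J_0=I$. This proves existence. The last assertion holds because $c_r=\min_\beta\mu_\beta$. ∎

## 4. Proofs of Theorems A and B

The group $N_JU_J^-=\dot v_JU^-\dot v_J^{-1}$ acts freely on the point $\dot v_JB$. So a decomposition
$$uB=n_J\,u_J\,\dot v_JB,\qquad n_J\in N_J,\quad u_J\in U_J^-,\tag{6}$$
is unique when it exists. It is compatible with the dilations $\delta_a$.

### Proof of Theorem A(a)

Fix a reduced word, and let $t_\beta$ be the coordinates of $u$. We construct the chain recursively. At stage $s$ we have a set $J=J_{s-1}\supsetneq P$ and a decomposition (6) with two properties.

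1. For some reduced word for $w_Pw_J$, the element $u_J$ has coordinates $t'_\beta\in\mathbb K_{>0}$, with $\operatorname{val}t'_\beta=\operatorname{val}t_\beta$ for all $\beta\in R_J^+\setminus R_P$.
2. Put $\mu_s=\max_\beta(-\operatorname{val}t'_\beta)$ and $\delta=\delta_{\varepsilon^{\mu_s}}$. Then $\delta(n_J)$ lies in $N_J(\mathcal O)$ and reduces to $1$.

Both hold for $J=I$, where $n_I=1$ and $u_I=u$.

The coordinates of $\delta(u_J)$ lie in $\mathcal O$, and at least one is a unit. So the reduction $g_s$ of $\delta(u_J)$ is a totally nonnegative element of $U_J^-(\mathbb R)$ different from $1$.

Since $\delta(u)$ centralises $f$ and $\mathcal H$ is $B$-stable, (6) gives
$$\mathrm{Ad}\big(\delta(n_J)\,\delta(u_J)\,\dot v_J\big)^{-1}f\in\mathcal H\otimes\mathbb K.$$
The group element here lies in $G(\mathcal O)$ and reduces to $g_s\dot v_J$. By Lemma 1(b), $g_s$ centralises $f_J$. By Lemma 1(a) for $G_J$, we get $g_s\in X^J_{J_s}(\mathbb R_{>0})$ for some $J_s\subsetneq J$.

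Lemma 2 for $G_J$ now gives $P\subseteq J_s$ and
$$-\operatorname{val}t_\beta=\mu_s\ \text{ on }R_J^+\setminus R_{J_s},\qquad -\operatorname{val}t_\beta<\mu_s\ \text{ on }R_{J_s}^+\setminus R_P.\tag{7}$$

If $J_s=P$, we stop. Otherwise apply Lemma 3 in $G_J$ to $\delta(u_J)$. Since $B\cap G_J$ fixes $\dot v_JB$, we obtain (6) for $J_s$, with property 1 and with $\delta(n_{J_s})\in N_{J_s}(\mathcal O)$.

By (7), $\mu_{s+1}<\mu_s$. Passing from $\delta$ to $\delta_{\varepsilon^{\mu_{s+1}}}$ multiplies the parameter of the root subgroup of each $\beta>0$ by $\varepsilon^{(\mu_s-\mu_{s+1})\operatorname{ht}\beta}$. So property 2 holds at the next stage.

By (7), the numbers $-\operatorname{val}t_\beta$ form an ideal filling. The datum does not depend on the word. Indeed, $u$ and $J$ determine $u_J$. The number $\mu_s$ is the only one for which the dilate of $u_J$ is integral with nontrivial reduction. These determine $g_s$ and $J_s$. ∎

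### Proof of Theorem A(b)

By (F1), it suffices to treat one word. Take a *block word* $\mathbf j_r\cdots\mathbf j_1$, where $\mathbf j_s$ is a reduced word for $w_{J_s}w_{J_{s-1}}$. The roots of block $s$ are the elements of $R^+_{J_{s-1}}\setminus R_{J_s}$.

The product of the factors in blocks $s-1,\dots,1$ lies in $N_{J_{s-1}}\dot v_{J_{s-1}}B$. So $u_{J_{s-1}}$ is the product of the factors in blocks $r,\dots,s$. After dilation by $\varepsilon^{\mu_s}$, blocks $r,\dots,s+1$ reduce to $1$, by part (a). Hence block $s$ reduces to $g_s$. This is assertion (b). Parts (a) and (b) determine the datum uniquely. ∎

### Proof of the converse

By (F3), Lemma 1(a) and (2), the minors $(D_i)_{i\notin P}$ map $X_P(\mathbb R_{>0})$ bijectively onto $\mathbb R_{>0}^{I\setminus P}$.

Given $(\mu,g_\bullet)$, form $u^\circ$. By transfer, there is $u\in X_P(\mathbb K_{>0})$ with real coefficients and $D_i(u)=D_i(u^\circ)$ for all $i\notin P$. Let $(\mu',g'_\bullet)$ be its datum.

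Taking valuations in (2) gives $\langle\omega_i,\Lambda(\mu')-\Lambda(\mu)\rangle=0$ for $i\notin P$. These $\omega_i$, together with the $\alpha_j$ for $j\in P$, form a basis. So $\Lambda(\mu')=\Lambda(\mu)$, and $\mu'=\mu$ by Lemma 4.

Suppose $g'_a=g_a$ for all $a<s$. Take $i\in J_{s-1}\setminus J_s$, and compare leading coefficients in (2) for a block word.

- Blocks $a>s$ do not contribute, since their roots lie in $R_{J_s}$.
- Blocks $a<s$ contribute equally for $u$ and $u^\circ$.
- The roots of block $s$ are the images of the roots of $\mathbf j_s$ under $w_Pw_{J_s}$, which fixes $\omega_i$. So this block contributes $D_i(g'_s)$ and $D_i(g_s)$ respectively, computed in $G_{J_{s-1}}$.

Hence $D_i(g'_s)=D_i(g_s)$ for all such $i$. Then $g'_s=g_s$ by (F3) for $G_{J_{s-1}}$. ∎

### Proof of Theorem B

There are finitely many choices of $P$, word and $\beta$, so fix one. Suppose no constant works. The statement "for every $C>0$, some positive tuple $t$ with $\mathrm{Ad}(y_{\mathbf i}(t))f=f$ violates the bounds" is first-order. It therefore holds over $\mathbb K_{\mathbb R}$.

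Take $C=\varepsilon^{-1}$. Apply Theorem A(a) to our word and to words beginning with each $i\notin P$. It shows that $t_\beta/\max_{i\in\operatorname{supp}\beta\setminus P}\tau_i$ has valuation zero. This ratio is positive, so it lies between $\varepsilon$ and $\varepsilon^{-1}$, a contradiction. ∎

### The tropical critical point

Rietsch's mirror of the Langlands dual flag variety of type $P$ lies in the adjoint group of $G$. For a real coweight $\lambda$ as in Lemma 4, its fibre over $\varepsilon^\lambda$ is $B^-\cap U\varepsilon^\lambda\dot v_PU$. The superpotential is
$$u_1\varepsilon^\lambda\dot v_Pu_2\mapsto\chi(u_1)+\chi(u_2),$$
where $\chi$ is the additive character of $U$ with $\chi(x_i(t))=t$.

By [R08, Theorem 4.1], the critical points are the points of the fibre that fix $F$. They lie in $U^-$. Call such a point *positive* if it lies in $U_{v_P}(\mathbb K_{>0})$. One exists by (F3) and transfer.

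**Corollary 5.** *A positive critical point over $\varepsilon^\lambda$ has $\operatorname{val}(1/t_\beta)=\mu_\beta$ in every reduced word, where $\mu=\Lambda^{-1}(\lambda)$ is computed as in the proof of Lemma 4.*

*Proof.* After conjugation by a positive real torus element, the point lies in $X_P(\mathbb K_{>0})$. By Theorem A its valuations form an ideal filling. By (1) this filling has weight $\lambda$. ∎

## 5. Proof of Theorem C

First let $P=\emptyset$. Write $u=(h_{k-l})_{k,l}$, with $h_0=1$ and $h_k=0$ for $k<0$. For $a,b\ge0$ with $a+b\le n$, put
$$S_{a,b}=\det(h_{a+k-l})_{1\le k,l\le b}.$$
These are flag minors of $u$, so they are positive. Also $S_{a,0}=S_{0,b}=1$.

For $\beta=\alpha_i+\dots+\alpha_{j-1}$, the standard factorisation formula [Lü, Proposition A.1] reads
$$\frac1{t_\beta}=\frac{S_{a,b-1}S_{a-1,b}}{S_{a,b}S_{a-1,b-1}},\qquad (a,b)=(i,\,n+1-j).\tag{8}$$

Let $\partial$ be the derivation with $\partial h_k=h_{k-1}$. It generates the flow $u\mapsto e^{sf}u$. Put $p_{a,b}=\partial S_{a,b}/S_{a,b}$. Then $p_{a,0}=p_{0,b}=0$, and $p_{l,n-l}=1/\tau_l$ by (3).

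### A difference equation

For $a,b\ge1$ with $a+b\le n$, we claim that
$$p_{a,b}-p_{a-1,b-1}=\frac{S_{a,b-1}S_{a-1,b}}{S_{a,b}S_{a-1,b-1}},\tag{9}$$
$$p_{a,b}-p_{a-1,b}=\frac{S_{a,b-1}S_{a-1,b+1}}{S_{a,b}S_{a-1,b}},\qquad p_{a,b}-p_{a,b-1}=\frac{S_{a-1,b}S_{a+1,b-1}}{S_{a,b}S_{a,b-1}}.\tag{10}$$

These follow from classical determinant identities. The minor $S_{a,b}$ is the Wronskian $\mathrm{Wr}(h_a,\dots,h_{a+b-1})$ with respect to $\partial$. Jacobi's identity for a list $\Phi$ is
$$\mathrm{Wr}\big(\mathrm{Wr}(g,\Phi),\mathrm{Wr}(\Phi,g')\big)=\mathrm{Wr}(\Phi)\,\mathrm{Wr}(g,\Phi,g').$$
Take $\Phi=(h_a,\dots,h_{a+b-2})$ and $g'=h_{a+b-1}$. The choice $g=1$ gives (9), and $g=h_{a-1}$ gives the first formula in (10).

For $b=1$, the second formula in (10) is (9). For $b\ge2$, subtract the first formula at $(a,b-1)$ from (9), and use the Desnanot–Jacobi identity
$$S_{a,b-1}^2-S_{a,b}S_{a,b-2}=S_{a-1,b-1}S_{a+1,b-1}.$$

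By (10), $p$ is nondecreasing in each index. Moreover, for $a,b\ge1$ with $a+b<n$,
$$(p_{a+1,b}-p_{a,b})(p_{a,b+1}-p_{a,b})=(p_{a,b}-p_{a-1,b})(p_{a,b}-p_{a,b-1}),\tag{11}$$
since both sides equal $S_{a+1,b-1}S_{a-1,b+1}/S_{a,b}^2$. We apply a maximum principle to (11), comparing $p$ with translates of the solution $ab$.

Fix $(a_0,b_0)=(i,n+1-j)$. Put $p_*=p_{a_0-1,b_0-1}$ and $m=1/t_\beta$. By (8) and (9), $m=p_{a_0,b_0}-p_*$.

### The lower bound

For $i\le l<j$, monotonicity gives $m\le p_{a_0,b_0}\le p_{l,n-l}$. Thus $t_\beta\ge\tau_l$.

### The upper bound

*Step 1: $p_{a_0,b_0}\le a_0b_0\,m$.* Let
$$\kappa=\min_{0\le a<a_0,\ 0\le b<b_0}\frac{p_{a_0,b_0}-p_{a,b}}{(a_0-a)(b_0-b)}.$$
Then $0<\kappa\le m$. Choose a minimiser with $a+b$ smallest, and put $A=a_0-a$, $A'=b_0-b$. Suppose $a,b\ge1$. The choice of minimiser gives
$$p_{a,b}-p_{a-1,b}>\kappa A',\qquad p_{a,b}-p_{a,b-1}>\kappa A,$$
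$$p_{a+1,b}-p_{a,b}\le\kappa A',\qquad p_{a,b+1}-p_{a,b}\le\kappa A.$$
When $A=1$ or $A'=1$, the second line uses monotonicity. These inequalities contradict (11). So $ab=0$, and $p_{a_0,b_0}=\kappa AA'\le a_0b_0m$.

*Step 2.* Now let
$$\kappa=\min_{a\ge a_0,\ b\ge b_0,\ a+b\le n}\frac{p_{a,b}-p_*}{(a-a_0+1)(b-b_0+1)}.$$
Again $0<\kappa\le m$. Choose a minimiser with $a+b$ largest, and put $A=a-a_0+1$, $A'=b-b_0+1$. If $a+b<n$, then in the same way
$$p_{a+1,b}-p_{a,b}>\kappa A',\qquad p_{a,b+1}-p_{a,b}>\kappa A,$$
$$p_{a,b}-p_{a-1,b}\le\kappa A',\qquad p_{a,b}-p_{a,b-1}\le\kappa A.$$
This contradicts (11). So $(a,b)=(l,n-l)$ for some $i\le l<j$.

Step 1 gives $p_*\le(a_0b_0-1)m$. Therefore
$$1/\tau_l=p_*+\kappa AA'\le(a_0b_0-1+AA')\,m\le ab\,m.$$
The last inequality holds because
$$ab-(a_0b_0-1+AA')=(a_0-1)(A'-1)+(A-1)(b_0-1)\ge0.$$
Thus $t_\beta\le l(n-l)\tau_l$.

### Equality cases

The lower bound is an equality for $\beta=\alpha_1$. For $u=e^f$ we have $p_{a,b}=ab$, since $S_{a,b}(e^{sf})$ is a multiple of $s^{ab}$. For the highest root, (9) then gives $t_\beta=1=l(n-l)\tau_l$ for every $l$.

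### General $P$

For $s>0$, the element $e^{sf}$ is totally positive [Lu, 5.9]. So $e^{sf}u\in X_\emptyset(\mathbb R_{>0})$. Its coordinates for $\mathbf i_0$ are at most $h_1+s$, since those with a given letter sum to $h_1+s$.

Take a convergent subsequence as $s\to0$. By Lemma 2, the limiting coordinates vanish exactly on $R_P^+$. The others are the coordinates of $u$ for the shortened word. Each of their roots changes by an element of $W_P$, which preserves its support outside $P$.

By (3), $\tau_l(e^{sf}u)\to\tau_l(u)$ for $l\notin P$. For $l\in P$, the nonzero polynomial $D_l(e^{sf}u)$ vanishes at $s=0$, so $\tau_l(e^{sf}u)\to0$. Both bounds therefore pass to the limit. ∎

## 6. Judd's conjecture

### Statement

Let $\check G$ be the simply connected group with root system $R^\vee$, and let $\lambda$ be a dominant weight of $\check G$. Judd takes $\check G=SL_n$, but his definitions make sense in general. Fix a reduced word $\mathbf i$ for $w_0$.

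**The critical point.** Let $p_\lambda=u_1\dot w_0\varepsilon^{-\lambda}u_2$ be a positive critical point of the superpotential. In the convention of Corollary 5, it lies over $\varepsilon^{-w_0\lambda}$. Put $x_{-i}(z)=y_i(z)\alpha_i^\vee(z^{-1})$, and let $x_{-\mathbf i}$ be the corresponding product. The string coordinates $z$ of $p_\lambda$ are defined by
$$u_1=\big[(\dot w_0\,x_{-\mathbf i}(z)^T)^{-1}\big]_+ .$$
Here the superscript $T$ is transposition, and $[\,\cdot\,]_+$ is the $U$-factor in $U^-TU$. Set $\nu^\vee_{\mathbf i}(p_\lambda)=\operatorname{val}z$.

**The section.** On the flag variety of $\check G$ of type $J$, let $\Omega_J$ be the volume form $\bigwedge_k dx_k/x_k$ in the chart $x\mapsto y_{\mathbf j}(x)$, where $\mathbf j$ is a reduced word for $w_0w_J$. Its inverse is an anticanonical section. It pulls back to a section of $\mathcal L_{\lambda_J}$ on $\check G/\check B$.

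Write $\lambda=\sum_sc_s\lambda_{J_s}$ as in Lemma 4 with $P=\emptyset$, and suppose that the $c_s$ are integers. By Corollary 5, this holds whenever $p_\lambda$ is defined over $\mathbb C((\varepsilon))$, which is Judd's hypothesis. His special section is
$$\sigma_\lambda=\prod_s(\Omega_{J_s}^{-1})^{c_s}\in H^0(\check G/\check B,\mathcal L_\lambda).$$
Dividing by the $\check U^-$-invariant section turns $\sigma_\lambda$ into a function $\phi_\lambda$ on $\check U^-$. Let $\nu_{\mathbf i}(\sigma_\lambda)$ be the lexicographically largest exponent in $\phi_\lambda(y_{\mathbf i}(x))$.

**Theorem D.** *For every reduced word $\mathbf i$ for $w_0$, we have $\nu_{\mathbf i}(\sigma_\lambda)=\nu^\vee_{\mathbf i}(p_\lambda)$.*

### The anticanonical section as a minor

Let $\iota$ be the anti-automorphism of $U^-$ fixing every $y_i(t)$. We state the next lemma for $G$ and apply it to $\check G$. Equalities of forms and functions are up to nonzero constants.

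**Lemma 6.** *Let $\mathbf j$ be a reduced word for $w=w_0w_J$, with roots $\beta_k$. The function on $U^-$ defined by $\Omega_J^{-1}$ is $y\mapsto\Delta_{v_J\rho}(y^\iota)$. On $y_{\mathbf j}(x)U_J^-$ it equals $\prod_kx_k^{\langle\rho,\beta_k^\vee\rangle}$.*

*Proof.* The anticanonical weight is $\kappa=\rho+w_J\rho$, so $w\kappa=w\rho-\rho$. Parametrise the open Schubert cell by $\prod_kx_{j_k}(d_k)\dot s_{j_k}$. The form $\Theta=\bigwedge_k \mathrm d d_k$ is $U$-invariant, so $\Theta^{-1}$ defines the function $\Delta_{w\kappa}$.

At the point $y_{\mathbf j}(x)$, the computation in (4), together with (1), gives
$$d_k=x_k^{-1}\prod_{l<k}x_l^{-\langle\beta_k,\beta_l^\vee\rangle}+(\text{a function of }x_1,\dots,x_{k-1}).$$
This change of variables is triangular. Hence $\Theta=\prod_lx_l^{n_l}\,\Omega_J$, where
$$n_l=-1-\sum_{k>l}\langle\beta_k,\beta_l^\vee\rangle=\langle w\rho,\beta_l^\vee\rangle.$$
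The last equality uses $\sum_{k>l}\beta_k=s_{j_1}\cdots s_{j_l}\rho-w\rho$. By (1), the exponent of $x_l$ in the function defined by $\Omega_J^{-1}$ is
$$n_l-\langle w\kappa,\beta_l^\vee\rangle=\langle\rho,\beta_l^\vee\rangle.$$

The reversed word represents $w^{-1}=v_J$ and has roots $-w^{-1}\beta_l$. So (1) gives the same monomial for $\Delta_{v_J\rho}(y_{\mathbf j}(x)^\iota)$.

Both functions are right $U_J^-$-invariant. For the minor, this holds because $v_J\rho$ is an extremal weight that is dominant for $J$. The two functions therefore agree on a dense subset of $U^-$. ∎

### Proof of Theorem D

*Step 1: one word suffices.* We use three known facts about the dual canonical basis $\mathbf B$ of $\mathbb C[\check U^-]$.

- The basis is stable under $\iota$. It contains every monomial in the minors $\Delta_{w\omega}$, with $w$ running over the prefixes of one reduced word for $w_0$ [C; Ki].
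- For $\phi\in\mathbf B$, the lexicographically largest exponent of $\phi(y_{\mathbf i}(x))$ is its string parameter for $\mathbf i$ [Ka].
- String parameters for $\mathbf i$ and $\mathbf i'$ are related by the tropicalisation of the subtraction-free map $x_{-\mathbf i'}^{-1}\circ x_{-\mathbf i}$ for the dual root system, which here is that of $G$ [BZ01, Theorem 5.2].

The elements $v_{J_s}$ have nested inversion sets, so they are prefixes of one reduced word. By Lemma 6, $\phi_\lambda$ is a multiple of an element of $\mathbf B$. Hence the two sides of Theorem D transform by the same maps when the word changes.

Choose $\mathbf i$ with all the $w_0w_{J_s}$ among its prefixes. Write $w_{(k)}=s_{i_1}\cdots s_{i_k}$. Fix $k$, and let $s$ satisfy $\ell(w_0w_{J_{s-1}})<k\le\ell(w_0w_{J_s})$. By Lemma 6 for $\check G$, the function $\phi_\lambda(y_{\mathbf i}(x))$ is a monomial. Its $k$th exponent is
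$$(c_s+\dots+c_r)\operatorname{ht}\beta_k=\mu_s\operatorname{ht}\beta_k,\tag{12}$$
where $\beta_k\in R$ is the $k$th root of $\mathbf i$ and $\mu=\Lambda^{-1}(\lambda)$. We must show that $\operatorname{val}z_k$ is the same number.

*Step 2: string coordinates as ratios of minors.* This is a form of the Chamber Ansatz of [BZ01]. Put $u=p_\lambda\in U^-$ and $\xi_k=x_{-i_1}(z_1)\cdots x_{-i_k}(z_k)$. Since $x_{-i}(z)\in U\dot s_iU$, we have $\xi_k\in B^-\cap U\dot w_{(k)}U$.

The definition of $z$ now gives $u_1\dot w_0\,x_{-\mathbf i}(z)^T\in U^-$. This element lies in $uB$, so it equals $u$. It follows that
$$u(\xi_k^T)^{-1}\in U\dot w_{(k)}U^-\cap U^-\dot w_{(k)}U^-=\dot w_{(k)}U^-.$$
So $\Delta_{w_{(k)}\omega}(u)=\prod_{l\le k}z_l^{-\langle\omega,\alpha_{i_l}^\vee\rangle}$ for all dominant $\omega$. Taking $\omega=\omega_{i_k}$, we obtain
$$z_k=\Delta_{w_{(k-1)}\omega}(u)\big/\Delta_{w_{(k)}\omega}(u).\tag{13}$$

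*Step 3: valuations of the minors.* Let $J\mapsto J^*$ be the involution induced by $-w_0$. By Corollary 5, $u$ has the ideal filling with chain $J^*_\bullet$ and values $\mu_1>\dots>\mu_r$. Write $u$ in a block word $\mathbf j_r\cdots\mathbf j_1$ for this chain. Every coordinate in block $a$ has valuation $-\mu_a$.

Let $v$ be $w_{(k-1)}$ or $w_{(k)}$. Conjugation by $w_0w_{J_{s-1}}=v_{J^*_{s-1}}$ is an isomorphism of Coxeter groups $W_{J_{s-1}}\to W_{J^*_{s-1}}$. Hence
$$v=v'\,v_{J^*_{s-1}}\quad\text{with}\quad v'\le w_{J^*_s}w_{J^*_{s-1}}.$$
Put $\theta_a=v_{J^*_a}\omega$ for $a<s$, and $\theta_a=v\omega$ for $a\ge s$.

Expand $\Delta_{v\omega}(u)$ in the coordinates. Each monomial comes from applying a product of the $f_i$ to $\eta_\omega$. Let $\kappa_a$ be the weight reached after blocks $1,\dots,a$ have acted, so that $\kappa_0=\omega$ and $\kappa_r=v\omega$. The monomial has valuation
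$$-\sum_{a=1}^r\mu_a\operatorname{ht}(\kappa_{a-1}-\kappa_a).$$
For $0<a<r$, this increases with $\operatorname{ht}\kappa_a$, because $\mu_a>\mu_{a+1}$.

We have $\kappa_a\ge\theta_a$ for all $a$. For $a\ge s$, this holds because the weights only decrease. For $a<s$, the vector lies in the Demazure module of $v_{J^*_a}$, whose lowest weight is $\theta_a$.

Equality for all $a$ is attained. Take a reduced subword for $v'$ in block $s$, followed by all of blocks $s-1,\dots,1$. This is a reduced word for $v$, and its monomial in (1) has $\kappa_a=\theta_a$.

By (F2), leading terms cannot cancel. So
$$\operatorname{val}\Delta_{v\omega}(u)=-\sum_{a<s}\mu_a\operatorname{ht}(\theta_{a-1}-\theta_a)-\mu_s\operatorname{ht}(\theta_{s-1}-v\omega).$$
Since $w_{(k-1)}\omega-w_{(k)}\omega=\beta_k$, formula (13) gives $\operatorname{val}z_k=\mu_s\operatorname{ht}\beta_k$. This agrees with (12). ∎
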